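\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{paragr}{}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Col}{\mathcal{C}}
\newcommand{\Maj}{\mathfrak{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\E}{\mathbb{E}}

\begin{document}

\title{Mixing on Polynomial Staircase Transformations in Finite and Infinite Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a rank-one transformation whose cut sequence tends to infinity and whose spacers are given by polynomials of bounded degree is mixing if and only if its spacer sequence is ergodic, and if and only if it is mixing along the single sequence $\{h_n+s_{n,0}\}$. The coefficients and the growth of the cuts are unrestricted, and the measure may be finite or infinite. In particular, every staircase transformation is mixing, as conjectured by Ryzhikov.
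\end{abstract}

\maketitle

\section{Introduction}

\begin{paragr}\textbf{Staircase Transformations.}
A rank-one transformation is built by cutting a column of height $h_n$ into $r_n$ subcolumns, placing $s_{n,j}$ spacers on the $j^{th}$ of them, and stacking. We always assume $r_n\to\infty$, which is necessary for mixing. Ornstein \cite{Or72} obtained the first mixing examples by choosing the spacers at random. The staircase transformations, with $s_{n,j}=j$, are explicit. Adams \cite{Ad98} proved them mixing when $r_n^2/h_n\to0$. Ryzhikov \cite{Ry11} and Creutz and Silva \cite{CS06}, \cite{CS10} proved them mixing whenever the measure is finite, that is, whenever $\sum r_n/h_n<\infty$.
\end{paragr}

\begin{paragr}\textbf{Infinite Measure.}
In infinite measure, mixing means that $\mu(T^tA\cap B)\to0$ for all sets $A,B$ of finite measure, and the earlier theorems on staircases retain a growth condition. Danilenko and Ryzhikov \cite{DR11} proved mixing for the high staircases $s_{n,j}=z_n+j$ when $r_n^2/(r_0\cdots r_{n-1})\to0$. Ryzhikov \cite{Ry11} proved it for staircases with $r_n/h_n\to0$. He posed the case $r_n=h_n$ as a problem and conjectured that every staircase transformation is mixing.
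\end{paragr}

\begin{paragr}\textbf{Conditions on the Spacers.}
Creutz and Silva characterized mixing in finite measure by ergodic averages along the partial sums of the spacers, first under restricted growth \cite{CS04} and then in general \cite[Theorem 4]{CS06}. Their general condition, slice-ergodicity, requires convergence for partial sums of every length and for every slicing of them. Their application is to polynomial spacers, under hypotheses on the coefficients. Further mixing examples in finite measure are given in \cite{Cr21} and \cite{CPR23}.
\end{paragr}

\begin{paragr}\textbf{Our Result.}
Theorem~\ref{T:main} shows that for polynomial spacers neither the partial sums nor the slices are needed: mixing is equivalent to ergodicity of the spacer sequence itself. It is also equivalent to mixing along $\{h_n+s_{n,0}\}$. The theorem has no hypothesis on the coefficients, on the growth of $r_n$, or on the total measure.

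For staircases the condition is the mean ergodic theorem, so Ryzhikov's conjecture follows (Corollary~\ref{C:stair}). For bounded lead coefficients the condition reduces to an explicit test on the parameters (Corollary~\ref{C:bounded}). That test is false as soon as the lead coefficients are allowed to grow, however slowly (Theorem~\ref{T:example}). For arbitrary coefficients our criterion, like that of \cite{CS06}, refers to the transformation itself. It does not extend to all rank-one transformations (see \ref{SS:note}).
\end{paragr}

\begin{paragr}\textbf{Method.}
The proof passes through power ergodicity, a notion from \cite{CS06}. The main step is a descent. If the spectral measure gives substantial mass to $\{\theta:\|q\theta\|\le1/L\}$, then it gives almost as much to a set of the same form with smaller $q$ and much larger $L$. The losses are summable, so the descent may be repeated any number of times. We then pass from power ergodicity to mixing by covering the pairs of overlapping subcolumns with lattice segments in directions chosen by Dirichlet's theorem. This second step handles the range $r_n\ge h_n$.

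Several ingredients are borrowed. The device of multiplying $q$ until it lands near a column height is due to Adams \cite{Ad98}. The use of the many different delays that occur without restricted growth goes back to Ryzhikov \cite{Ry11}. The passage from an upper bound on correlations to mixing is Ornstein's \cite{Or72}.
\end{paragr}

\section{Mixing Properties}

\begin{paragr}\textbf{Notation.}
Let $T$ be an invertible measure-preserving transformation of a $\sigma$-finite Lebesgue space $(X,\mu)$. It acts on $L^2(\mu)$ by $Tf=f\circ T^{-1}$. Let $\Theta$ be the orthogonal projection onto the constants in $L^2(\mu)$, and put $m(A)=\mu(A)^2/\mu(X)$. Both are zero when $\mu(X)=\infty$. We write $\Z_N=\{0,\dots,N-1\}$, $e(x)=e^{2\pi ix}$, $\|x\|$ for the distance from $x$ to $\Z$, and $\E$ for the average over a finite set.
\end{paragr}

\begin{paragr}\textbf{Mixing and Ergodic Sequences.}
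A sequence $\{t_n\}$ is \textbf{mixing} when $T^{t_n}\to\Theta$ weakly, and $T$ is \textbf{mixing} when $T^t\to\Theta$ weakly. A family $\{s_{n,j}\}$, indexed by $n\ge0$ and $j\in\Z_{r_n}$, is \textbf{ergodic} (with respect to $T$) when $\E_{j\in\Z_{r_n}}T^{s_{n,j}}\to\Theta$ strongly. We call $T$ \textbf{power ergodic} when, for all $f\in L^2(\mu)$,
\[
\lim_{M\to\infty}\ \sup_{q\ge1}\Big\|\E_{l\in\Z_M}T^{lq}f-\Theta f\Big\|_2=0 .
\]
On a probability space these are the notions of \cite{CS06}. The next lemma is standard; compare \cite{BH60} and \cite[Theorem 8]{CS06}.

\begin{lemma}\label{L:pe}
If $T$ is mixing then it is power ergodic. If $T$ is power ergodic then it is weakly mixing when $\mu(X)<\infty$, and in either case, for all $d\ge1$ and $f\in L^2(\mu)$,
\[
\beta_d(M)=\sup_P\Big\|\E_{l\in\Z_M}T^{P(l)}f-\Theta f\Big\|_2\to0\qquad(M\to\infty),
\]
the supremum being over nonconstant integer-valued polynomials of degree at most $d$.
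\end{lemma}
\begin{proof}
We may take $\Theta f=0$ and $\|f\|_2=1$. For every $U\ge1$,
\[
\Big\|\E_{l\in\Z_M}T^{lq}f\Big\|_2^2\le\frac{2U}{M}+2\sup_{t\ge U}|\langle T^tf,f\rangle|,
\]
which gives the first claim. Suppose $T$ is power ergodic. Then $f$ is not an eigenfunction, since every unimodular $\lambda$ has powers $\lambda^q$ arbitrarily near $1$. Also $\beta_1(M)\to0$. If $P$ has degree $d\ge2$ and $y\ne y'$, then $P(l+y)-P(l+y')$ is nonconstant of degree $d-1$ in $l$. Averaging over shifts $y\in\Z_Y$ and applying the Cauchy--Schwarz inequality bounds the norm of the average along $P$ by $(1/Y+\beta_{d-1}(M))^{1/2}+2Y/M$. Induction on $d$ finishes the proof.
\end{proof}
\end{paragr}

\section{Rank-One Transformations}\label{S:rankone}

\begin{paragr}\textbf{Cutting and Stacking.}
Fix integers $r_n\ge2$ with $r_n\to\infty$, and integers $s_{n,j}\ge0$ for $j\in\Z_{r_n}$. The column $\Col_0$ is one interval. The column $\Col_n$ consists of $h_n$ intervals of equal length, called levels, and $T$ translates each level but the last onto the next. To form $\Col_{n+1}$, cut $\Col_n$ into $r_n$ subcolumns of equal width, put $s_{n,j}$ new levels on the $j^{th}$, and stack. Thus the $j^{th}$ subcolumn begins at level
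\[
a_n(j)=\sum_{i<j}g_n(i),\qquad\text{where}\quad g_n(i)=h_n+s_{n,i}.
\]
We call the $g_n(i)$ \textbf{gaps}. The resulting transformation of $X=\bigcup\Col_n$ is ergodic. The spans of the indicators of the levels of $\Col_n$ increase to a dense subspace of $L^2(\mu)$.
\end{paragr}

\begin{paragr}\textbf{Correlations.}
A \textbf{column set} is a nonempty union $A$ of levels of some column. For large $n$, let $A_n\subseteq\Z_{h_n}$ list the levels of $\Col_n$ that make up $A$, and set
\[
c(t)=\mu(T^tA\cap A),\qquad c_n(t)=\frac{\mu(\Col_n)}{h_n}\,\#\{y\in A_n:y+t\in A_n\}.
\]
These even functions are the Fourier coefficients of positive measures $\sigma$ and $\sigma_n$ on $\R/\Z$, each of mass $\mu(A)$. We have $0\le c_n\le c_{n+1}\le c$, and $c_n(t)=0$ for $|t|\ge h_n$. Moreover
\begin{equation}\label{E:top}
c(t)-c_n(t)\le\mu\big(A\cap\text{the top $|t|$ levels of $\Col_n$}\big).
\end{equation}
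Since $A_{n+1}$ is the disjoint union of the sets $A_n+a_n(j)$,
\begin{equation}\label{E:rec}
c_{n+1}(t)=\frac1{r_n}\sum_{i,j\in\Z_{r_n}}c_n\big(t+a_n(j)-a_n(i)\big).
\end{equation}
Equivalently, $d\sigma_{n+1}=r_n^{-1}|\sum_je(a_n(j)\theta)|^2\,d\sigma_n$, which is the familiar Riesz product formula \cite{Bo93}.
\end{paragr}

\begin{paragr}\textbf{Eigenvalues and Upper Bounds.}
\begin{lemma}\label{L:eigen}
If $\mu(X)<\infty$ and $\lambda$ is an eigenvalue of $T$, then
\[
\E_{j\in\Z_{r_n-1}}|\lambda^{g_n(j)}-1|\to0 .
\]
\end{lemma}
\begin{proof}
Let $\varphi\circ T=\lambda\varphi$ with $|\varphi|=1$. Choose $\varphi_n\to\varphi$ in $L^1$, with $\varphi_n$ constant on each level of $\Col_n$. If $x$ is in the $j^{th}$ subcolumn and $j<r_n-1$, then $x'=T^{g_n(j)}x$ is on the same level in the next subcolumn. Hence $|\lambda^{g_n(j)}-1|\le|\varphi-\varphi_n|(x)+|\varphi-\varphi_n|(x')$. Integrate over $x$.
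\end{proof}

The following is a form of Ornstein's criterion \cite{Or72}.

\begin{lemma}\label{L:orn}
Let $T$ be rank-one, and weakly mixing if $\mu(X)<\infty$. Let $U_k$ be convex combinations of powers of $T$. If there is $K$ such that $\limsup_k\langle U_k\chi_A,\chi_A\rangle\le Km(A)$ for every column set $A$, then $U_k\to\Theta$ weakly.
\end{lemma}
\begin{proof}
Let $U$ be a weak limit point, and let $I,I'$ be levels of one column. Taking $A=I\cup I'$ gives $0\le\langle U\chi_I,\chi_{I'}\rangle\le4K\mu(I)\mu(I')/\mu(X)$. In infinite measure this forces $U=0$. In finite measure it shows that the compression of $U$ to the span of the levels of any column has Hilbert--Schmidt norm at most $4K$. So $U$ has a square integrable kernel. This kernel is invariant under $T\times T$, hence constant. As $U1=1$, we get $U=\Theta$.
\end{proof}
\end{paragr}

\section{Polynomial Spacer Sequences}\label{S:poly}

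\begin{paragr}\textbf{Polynomial Staircase Transformations.}
\begin{definition}
A rank-one transformation is a \textbf{polynomial staircase transformation} when there are $D\ge1$ and polynomials $p_n$ of degree at most $D$ such that $s_{n,j}=p_n(j)$ for $0\le j<r_n-1$.
\end{definition}

The last spacer count at each stage is arbitrary, which accommodates the various conventions in the literature. In Sections~\ref{S:poly}--\ref{S:main} we assume that it is zero. This loses nothing. Remove the top $z_n=\sum_{i<n}s_{i,r_i-1}$ levels from $\Col_n$, and add $z_n$ to $s_{n,j}$ for $j<r_n-1$. The new columns still exhaust $X$, because the part of the removed levels that is missing from the $N^{th}$ new column has relative measure $(r_n\cdots r_{N-1})^{-1}$. So $T$ is unchanged. So are the gaps $g_n(j)$ for $j<r_n-1$, and so is the ergodicity of the spacer sequence.

We take $n$ large and drop it from the notation when it is fixed. From now on $g=h+p_n$ and $a$ denote the integer-valued polynomials that extend the gaps and the starting levels, so $a(x+1)-a(x)=g(x)$. Write
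\[
g(x)=\sum_{i=0}^D\gamma_{n,i}\binom xi,\qquad b_k(x)=a(x+k)-a(x),
\]
where the $\gamma_{n,i}$ are integers. Let $d$ be the degree of $g$, and put $\gamma=\gamma_{n,d}$. Then $b_k$ has degree at most $d$, and its $d^{th}$ derivative is $k\gamma$. Let
\[
G=\E_{j\in\Z_{r-1}}g(j),\qquad V=\max_{\Z_{r-1}}g-\min_{\Z_{r-1}}g .
\]
Thus $h\le G$ and $h_{n+1}\le rG$. The letter $C$ denotes large constants that depend only on $D$ and may change from one occurrence to the next.
\end{paragr}

\begin{paragr}\textbf{Sizes of Polynomials.}
\begin{lemma}\label{L:size}
Let $P\ne0$ be a real polynomial of degree at most $D+1$, let $N\ge2D+4$, and put $|P|=\max_{\Z_N}|P(j)|$. Then
\begin{enumerate}
\item[(i)] $|P^{(i)}(x)|\le CN^{-i}|P|$ for $|x|\le2N$ and $0\le i\le D+1$;
\item[(ii)] $\#\{j\in\Z_N:|P(j)|\le\eta|P|\}\le C(\eta^{1/(D+1)}N+1)$ for $\eta>0$;
\item[(iii)] $|P|\le C\E_{j\in\Z_N}|P(j)|$.
\end{enumerate}
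\end{lemma}
\begin{proof}
Suppose $|P(j)|\le M$ at $N'\ge D+2$ points of $\Z_N$. Some $D+2$ of these points are at mutual distance at least $N'/(2D+2)$. Lagrange interpolation at them gives $|P^{(i)}(x)|\le CM(N/N')^{D+1}N^{-i}$ for $|x|\le2N$. Take $M=|P|$, $M=\eta|P|$ and $M=2\E|P(j)|$ in turn.
\end{proof}

Applying the lemma to $g$, to $g-\min_{\Z_{r-1}}g$ and to $g'$, we obtain
\begin{equation}\label{E:g}
\begin{gathered}
V\le\max_{\Z_{r-1}}g\le CG,\qquad \max_{\Z_{r-1}}|g'|\ge\frac V{Cr},\\
|g'|\le\frac{CV}r\quad\text{and}\quad|g''|\le\frac{CV}{r^2}\quad\text{on }[0,2r-2].
\end{gathered}
\end{equation}
The $j^{th}$ subcolumn meets the top $|t|$ levels of $\Col_{n+1}$ only if $a(r-1)-a(j)<|t|$, and $a(r-1)=(r-1)G$. So \eqref{E:top} and part (ii) give
\begin{equation}\label{E:tail}
0\le c(t)-c_{n+1}(t)\le C\mu(A)\Big(\Big(\frac{|t|}{rG}\Big)^{1/(D+1)}+\frac1r\Big).
\end{equation}
\end{paragr}

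\begin{paragr}\textbf{Exponential Sums.}
We use Weyl's inequality in the following form. It is \cite[Proposition 4.3]{GT12}, applied to one of the two initial segments whose difference is $I$.

\begin{lemma}\label{L:weyl}
Let $P(x)=\sum_{i=0}^D\alpha_i\binom xi$ be a real polynomial and let $0<\eta<1/2$. If $|\sum_{j\in I}e(P(j))|\ge\eta N$ for some interval $I\subseteq\Z_N$, then there is an integer $1\le Q\le\eta^{-C}$ with $\|Q\alpha_i\|\le\eta^{-C}N^{-i}$ for $1\le i\le D$.
\end{lemma}

The next lemma is a classical one of Vinogradov.

\begin{lemma}\label{L:vin}
Let $0<\eta\le1$, $\eta N\ge2$ and $0<\rho\le\eta/16$. If $\|\alpha l+\beta\|\le\rho$ for at least $\eta N$ values $l\in\Z_N$, then $\|Q\alpha\|\le32\rho/(\eta^2N)$ for some integer $1\le Q\le2/\eta$.
\end{lemma}
\begin{proof}
Two of these values differ by some $Q\le2/\eta\le N$, so $x=\|Q\alpha\|\le2\rho$. Assume $x>0$. Along a residue class modulo $Q$, the points $\alpha l+\beta$ lift to a real progression with step $\pm x$ and at most $2N/Q$ terms. It meets at most $2Nx/Q+2$ of the intervals $[i-\rho,i+\rho]$, $i\in\Z$, each in at most $4\rho/x$ terms. Summing over the classes gives $\eta N\le8\rho N+8\rho Q/x$. Hence $x\le16\rho Q/(\eta N)$.
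\end{proof}

\begin{lemma}\label{L:wv}
There is $C$ with the following property. Let $d\ge1$, let $0<\eta<1/2$, and let $N,J\ge\eta^{-C}$ be integers. Let $\mathcal K$ be a progression of $N$ integers with difference $k_1\ge1$. Suppose that for at least $\eta N$ values $k\in\mathcal K$ there is an interval $I_k$ of at most $J$ integers on which $b_k$ varies by at most $4h$ and
\[
\Big|\sum_{j\in I_k}e(b_k(j)\theta)\Big|\ge\eta J .
\]
Then there is an integer $1\le Q\le\eta^{-C}$ such that
\[
\|Qk_1\gamma\theta\|\le\frac{\eta^{-C}}{J^dN}\qquad\text{and}\qquad k_1|\gamma|J^dN\le\eta^{-C}h .
\]
\end{lemma}
\begin{proof}
For each such $k$, translate $I_k$ into $\Z_J$ and apply Lemma~\ref{L:weyl}. It gives $Q_k\le\eta^{-C'}$ with $\|Q_kk\gamma\theta\|\le\eta^{-C'}J^{-d}$, where $C'$ depends only on $D$. At least $\eta^{C'+1}N$ of the $k$ share one value $Q_k=Q'$. Lemma~\ref{L:vin} with $\alpha=Q'k_1\gamma\theta$ gives the first inequality. One of the given $k$ has $|k|\ge k_1\eta N/4$, and $\#I_k\ge\eta J$. Lemma~\ref{L:size}(i), applied on $I_k$ to $b_k$ minus a constant, gives $|k\gamma|(\eta J)^d\le Ch$. The second inequality follows.
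\end{proof}
\end{paragr}

\section{Ergodicity of the Spacer Sequence}

\begin{paragr}\textbf{A Working Hypothesis.}
We say that $T$ satisfies (W) when it is weakly mixing in the case $\mu(X)<\infty$ and, for every column set $A$,
\begin{equation}\label{E:W}
\limsup_{n\to\infty}\E_{j\in\Z_{r_n-1}}c_n\big(g_n(j)-g_n(0)\big)\le m(A).
\end{equation}
This implies that $g_n$ is nonconstant for all large $n$, since $c_n(0)=\mu(A)>m(A)$ when $A$ is a level of $\Col_1$.

\begin{lemma}\label{L:W}
If the spacer sequence is ergodic, or if $\{g_n(0)\}$ is a mixing sequence, then $T$ satisfies \textup{(W)}.
\end{lemma}
\begin{proof}
In the first case $\E_jT^{g(j)-g(0)}\to\Theta$ strongly. This gives \eqref{E:W} because $c_n\le c$, and it excludes eigenvalues other than $1$ by Lemma~\ref{L:eigen}. In the second case, the terms $i=j+1$ of \eqref{E:rec} give
\[
c(g(0))\ge\frac1r\sum_{j<r-1}c_n(g(0)-g(j)),
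\]
and the left side tends to $m(A)$. A probability-preserving transformation with a mixing sequence is weakly mixing.
\end{proof}
\end{paragr}

\begin{paragr}\textbf{Major Arcs.}
For $\Lambda\ge1$, let $\Maj_n(\Lambda)$ be the set of $\theta\in\R/\Z$ for which there is an integer $1\le Q\le\Lambda$ with
\[
\|Q\gamma_{n,i}\theta\|\le\Lambda r_n^{-i}\qquad(1\le i\le D).
\]

\begin{proposition}\label{P:major}
If $T$ satisfies \textup{(W)}, then $\limsup_n\sigma_n(\Maj_n(\Lambda))\le2m(A)$ for every $\Lambda$ and every column set $A$.
\end{proposition}
\begin{proof}
Let $\Gamma_n\subseteq\Z_{r_n-1}$ have density at least $\beta>0$. We first show that
\begin{equation}\label{E:sub}
\limsup_n\E_{j\in\Gamma_n}c_n(g(j)-g(0))\le m(A).
\end{equation}
Since $c_n\ge0$, the left side is at most $m(A)/\beta$, which settles the infinite case. In finite measure $G/h\to1$, so $V/h\to0$ by Lemma~\ref{L:size}(iii) applied to $g-h$. By \eqref{E:top}, $c-c_n$ then tends to zero uniformly at the points $g(j)-g(0)$. Lemma~\ref{L:orn}, with $K=1/\beta$, shows that $\E_{j\in\Gamma_n}T^{g(j)-g(0)}\to\Theta$ weakly. This proves \eqref{E:sub}.

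Consider any subsequence along which $\ell(\Lambda)=\lim_n\sigma_n(\Maj_n(\Lambda))$ exists for every integer $\Lambda$, and put $\ell=\sup_\Lambda\ell(\Lambda)$. It suffices to prove $\ell\le2m(A)$. Fix $\Lambda$, put $Q_0=D!\,\Lambda!$, and let $\Gamma_n$ be the set of multiples of $Q_0$ in $[0,r/(6D\Lambda)]$. Put
\[
W(\theta)=\E_{j\in\Gamma_n}e\big((g(j)-g(0))\theta\big).
\]
For $j\in\Gamma_n$ and $1\le i\le D$, the integer $\binom ji$ is divisible by $\Lambda!$ and is at most $j^i$. So on $\Maj_n(\Lambda)$ we have
\[
\|(g(j)-g(0))\theta\|\le\sum_{i=1}^D\Lambda(j/r)^i\le\frac16,
\]
and hence $\operatorname{Re}W\ge1/2$ there.

Now fix $\eps>0$. Expand the condition $Q_0\mid j$ in the characters $e(bj/Q_0)$ and apply Lemma~\ref{L:weyl} to $g(x)\theta+bx/Q_0$. This gives an integer $\Lambda'\ge\Lambda$, independent of $n$, such that $|W|\le\eps$ off $\Maj_n(\Lambda')$. The average in \eqref{E:sub} is $\int W\,d\sigma_n$, so
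\[
m(A)\ge\tfrac12\ell(\Lambda)-(\ell-\ell(\Lambda))-\eps\mu(A).
\]
Let $\eps\to0$ and then $\Lambda\to\infty$.
\end{proof}
\end{paragr}

\section{Mixing Sequence Theorems}

\begin{paragr}\textbf{Overlapping Subcolumns.}\label{SS:strip}
At stage $n$, define
\begin{gather*}
\mathcal S(t)=\{(j,k):\ j,\,j+k\in\Z_r,\ |t-b_k(j)|<2h\},\\
\Omega_t(\theta)=\frac1r\sum_{(j,k)\in\mathcal S(t)}e\big((t-b_k(j))\theta\big).
\end{gather*}
The gaps are at least $h$, so each $j$ occurs with at most four values of $k$. Thus $|\Omega_t|\le4$. Also $\Omega_{-t}=\overline{\Omega_t}$. For fixed $k$, the $j$ that occur form at most $C$ intervals.

If $t\ge2h$ and $(j,k)\in\mathcal S(t)$, then $k\ge1$. The mean gap $\bar g=b_k(j)/k$ satisfies $\bar g\ge h$ and $|\bar g-G|\le V$. Hence $|k-t/\bar g|<2$, and
\begin{equation}\label{E:k}
\Big|k-\frac tG\Big|<2+\frac{tV}{G\bar g}.
\end{equation}

Finally, let $R$ be a trigonometric polynomial with frequencies in $[-h,h]$. Then $\int e(u\theta)R\,d\sigma_n=0$ for $|u|\ge2h$, so \eqref{E:rec} gives
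\begin{equation}\label{E:transfer}
\int e(t\theta)R(\theta)\,d\sigma_{n+1}=\int\Omega_tR\,d\sigma_n .
\end{equation}
\end{paragr}

\begin{paragr}\textbf{Times Near the Heights.}
\begin{theorem}\label{T:short}
If $T$ satisfies \textup{(W)}, then for every $K\ge2$ and every column set $A$,
\[
\limsup_{n\to\infty}\ \max_{2h_n\le t\le KG_n}c(t)\le8m(A).
\]
\end{theorem}
\begin{proof}
By \eqref{E:tail} and \eqref{E:transfer}, $c(t)=\int\Omega_t\,d\sigma_n+o(1)$ uniformly in this range. Fix $\eps>0$, and let $K'$ be a large integer.

If $(j,k)\in\mathcal S(t)$ and $k>K'$, then $b_{K'}(j)\le(K+2)G$. So at least half of $g(j),\dots,g(j+K'-1)$ are at most $2(K+2)G/K'$. The number of such $j$ is at most twice the number of gaps this small. By Lemma~\ref{L:size}(ii) we can fix $K'$ so that, for large $n$, these pairs contribute at most $\eps/2$ to $\Omega_t$.

Hence, if $|\Omega_t(\theta)|>\eps$, there are $1\le k\le K'$ and an interval $I\subseteq\Z_r$ with $|\sum_{j\in I}e(b_k(j)\theta)|\ge\eps r/(CK')$. The coefficient of $\binom xi$ in $b_k$ is
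\[
k\gamma_{n,i}+\sum_{u\ge1}\binom k{u+1}\gamma_{n,i+u}.
\]
Lemma~\ref{L:weyl} and downward induction on $i$ give $\|Qk^{D-i+1}\gamma_{n,i}\theta\|\le\Lambda'r^{-i}$ for $1\le i\le D$, where $Q\le\Lambda'$ and $\Lambda'$ depends only on $D,\eps,K'$. So $\theta\in\Maj_n(\Lambda)$ for some $\Lambda$ independent of $n$ and $t$. Therefore
\[
c(t)\le\eps\mu(A)+4\sigma_n(\Maj_n(\Lambda))+o(1),
\]
and Proposition~\ref{P:major} completes the proof.
\end{proof}
\end{paragr}

\begin{paragr}\textbf{Times With Many Slices.}
In the next proposition, $S$ is roughly the number of values of $k$ that occur in $\mathcal S(t)$. These values correspond to the slices of \cite{CS06} and to the progression of delays of \cite{Ry11}.

\begin{proposition}\label{P:slices}
There is $C_1=C_1(D)$ with the following property. Let $d\ge1$ and $0<\eps<1/2$. Put $\tau=t/G$, $S=\tau V/G$ and $Z=r(r/S)^{d-1}$, and suppose that
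\[
4\le\tau\le\eps^{C_1}r,\qquad S\ge\eps^{-C_1}.
\]
If $|\Omega_t(\theta)|\ge\eps$, then there is an integer $1\le Q\le\eps^{-C}$ such that
\[
\|Q\gamma\theta\|\le\eps^{-C}/Z\qquad\text{and}\qquad|\gamma|Z\le\eps^{-C}h .
\]
\end{proposition}
\begin{proof}
Put $\eta=\eps^{C_2}$, where $C_2$ is large in terms of $D$ and $C_1$ is large in terms of $C_2$. Call $x\in[0,r-2]$ \emph{regular} if $g(x)\ge\eta G$ and $|g'(x)|\ge\eta V/r$. The regular points form at most $C$ intervals, and $g'$ has constant sign on each. By \eqref{E:g} and Lemma~\ref{L:size}(ii), at most $\eps r/8$ integers in $[0,r-2]$ are not regular. These contribute at most $\eps/2$ to $\Omega_t$.

By \eqref{E:g} there is $\ell=\eta r/C$ such that, whenever $x$ is regular, $g'$ keeps its sign on $[x,x+\ell]$ and
\[
g\ge\eta G/2,\qquad|g'|\ge\eta V/(2r)\qquad\text{on }[x,x+\ell].
\]
Let $(j,k)\in\mathcal S(t)$ with $j$ regular. Then $t/2\le b_k(j)\le2t$. The lower bound gives $k\ge\tau/C$. The upper bound gives $k\le\ell$, because $\ell\eta G/2>2t$. Hence $\bar g\ge\eta G/2$, and \eqref{E:k} gives $|k-\tau|\le4S/\eta$. Let $\mathcal K$ be the set of all integers satisfying this last inequality. Its size $N$ satisfies $S\le N\le9S/\eta$.

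Fix one of the regular intervals, and fix $k$ with $\tau/C\le k\le\ell$. On that interval $b_k'(x)=\sum_{z<k}g'(x+z)$ has constant sign, and
\[
|b_k'|\ge\frac{k\eta V}{2r}\ge\frac{\eta SG}{Cr}.
\]
Since $h\le G$, the $j$ in that interval with $(j,k)\in\mathcal S(t)$ form an interval $I_k$ of at most $J=\lceil Cr/(\eta S)\rceil$ integers. Note that $r/S\ge r/(C\tau)\ge\eps^{-C_1}/C$, and that $NJ\le Cr/\eta^2$.

For at least one of the regular intervals we must have
\[
\sum_{k\in\mathcal K}\Big|\sum_{j\in I_k}e(b_k(j)\theta)\Big|\ge\frac{\eps r}C\ge2\eta_1NJ,
\]
where $\eta_1=\eps\eta^2/C$ for a larger $C$. So at least $\eta_1N$ of the inner sums have modulus at least $\eta_1J$. For $C_1$ large, Lemma~\ref{L:wv} applies with $k_1=1$. Since $J^dN\ge Z$, it gives both conclusions.
\end{proof}
\end{paragr}

\section{Power Ergodicity}

\begin{paragr}\textbf{The Descent.}
Put $B(q,L)=\{\theta\in\R/\Z:\|q\theta\|\le1/L\}$. We use the Fej\'er kernel
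\[
F_M(x)=\Big|\E_{l\in\Z_M}e(lx)\Big|^2=\sum_{|l|<M}w_le(lx),\qquad0\le w_l\le\frac1M,\quad\sum_lw_l=1 .
\]
It satisfies $1-20M^2\|x\|^2\le F_M(x)\le\min(1,(2M\|x\|)^{-2})$. In particular $F_M(x)\ge1/2$ when $M\|x\|\le1/7$, and $F_M(x)\le1/4$ when $M\|x\|>1$.

\begin{proposition}\label{P:descent}
There is $\kappa=\kappa(D)>0$ with the following property. Let $T$ satisfy \textup{(W)}, let $A$ be a column set, and let $\delta>0$. Then there is $L_0$ such that, for all integers $q\ge1$ and all $L\ge L_0$, one of the following holds:
\begin{enumerate}
\item[(a)] $\sigma(B(q,L))\le16m(A)+\delta$;
\item[(b)] there are an integer $1\le q'<q$ and $L'\ge L^{1.1}$ with
\[
\sigma(B(q,L))\le\sigma(B(q',L'))+(\log L)^{-\kappa}.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
We first choose the stage, and dispose of the case in which multiples of $q$ land near its height. In the remaining cases we show that $B(q,L)$ lies, up to a set of small measure, either in the major arcs or in a set $B(q',L')$.

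Write $B=B(q,L)$. Throughout, $L$ is large, and $o(1)$ refers to $L\to\infty$, uniformly in $q$. Fix an integer $K\ge\max(2,4\mu(A)/\delta)$. Let $n$ be the largest index with $100Kh_n\le qL$. Then $n\to\infty$ as $L\to\infty$, uniformly in $q$, so $d\ge1$. Also
\begin{equation}\label{E:stage}
qL<100Kh_{n+1}\le100KrG .
\end{equation}

\emph{Case 1: $q\le4G$.} Let $u=\lceil2h/q\rceil$. Then $2h\le uq\le6G$ and $u\le L/(7K)$. Hence $F_K(uq\theta)\ge1/2$ on $B$, and Theorem~\ref{T:short} gives
\[
\sigma(B)\le\frac{2\mu(A)}K+2\max_{1\le l<K}c(luq)\le\frac\delta2+16m(A)+o(1).
\]
So (a) holds.

From now on $q>4G$, so $r>L/(25K)$ by \eqref{E:stage}. In each remaining case we choose positive integers $u,M$ with $uM\le L^{1/2}$ and put
\[
F(\theta)=F_M(uq\theta),\qquad\Omega=\sum_{|l|<M}w_l\,\Omega_{luq}.
\]
Then $F\ge1/2$ on $B$, and $|\Omega|\le4$. Let $R$ be a trigonometric polynomial with frequencies in $[-h,h]$ whose coefficients have absolute sum at most $2$. The frequencies of $FR$ are at most $2qL^{1/2}\le200KL^{-1/2}rG$ in absolute value. So \eqref{E:tail} and \eqref{E:transfer} give
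\begin{equation}\label{E:FR}
\Big|\int FR\,d\sigma-\int\Omega R\,d\sigma_n\Big|\le L^{-1/(4D+4)}.
\end{equation}

Put $\eps=(\log L)^{-2\kappa}$, with $\kappa$ to be chosen. In each remaining case we prove either (a) or the following statement.
\begin{itemize}
\item[$(*)$] There is an integer $q_0\ge1$ such that, whenever $|\Omega(\theta)|\ge\eps$, we have $q_0L^{1.12}\le\eps^{-C}h$ and $\|Qq_0\theta\|\le\eps^{-C}L^{-1.12}$ for some integer $1\le Q\le\eps^{-C}$.
\end{itemize}

\emph{Case 2: $qV/G^2>L^{-1/4}$.} Take $u=1$ and $M=\lfloor L^{1/2}\rfloor$. The terms with $|l|<L^{3/8}$ contribute $O(L^{-1/8})$ to $\Omega$. For $L^{3/8}\le l<M$ and $t=lq$, the parameters of Proposition~\ref{P:slices} satisfy
\[
4\le\tau\le100KL^{-1/2}r,\qquad S\ge L^{1/8}.
\]

Suppose $d=1$, so that $Z=r$. Fix $0<\eps_0<1/2$ with $\eps_0\mu(A)\le\delta/4$. By Proposition~\ref{P:slices}, $|\Omega|\le\eps_0+o(1)$ off $\Maj_n(\eps_0^{-C})$. Now \eqref{E:FR} with $R=1$ and Proposition~\ref{P:major} give
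\[
\sigma(B)\le2\eps_0\mu(A)+8\sigma_n(\Maj_n(\eps_0^{-C}))+o(1)\le\frac\delta2+16m(A)+o(1).
\]
So (a) holds.

Suppose $d\ge2$. As $S\le C\tau$, we have $Z\ge r^2/(C\tau)\ge L^{1.4}$. If $|\Omega(\theta)|\ge\eps$, then $|\Omega_{lq}(\theta)|\ge\eps/2$ for some $L^{3/8}\le l<M$. Proposition~\ref{P:slices} gives $(*)$ with $q_0=|\gamma|$.

\emph{Case 3: $qV/G^2\le L^{-1/4}$.} Take $M=\lfloor L^{1/8}\rfloor$. By Dirichlet's theorem there are integers $1\le u\le M$ and $k_1$ with $|uq/G-k_1|\le1/M$. Since $q>4G$, we have $k_1\ge1$ and $V\le G/4$. Let $1\le l<M$ and $(j,k)\in\mathcal S(luq)$. Then $\bar g\ge3G/4$ and $luqV/G^2\le1$, so \eqref{E:k} gives $|k-lk_1|<2+\frac43+1$. Thus $r\Omega_{luq}$ is a sum of at most $C$ sums over intervals of $j$, each with a fixed $k=lk_1+v$, where $|v|\le4$.

If $|\Omega(\theta)|\ge\eps$, then $\sum_{1\le l<M}|\Omega_{luq}(\theta)|\ge\eps M/4$. So for some $v$ there are at least $\eps M/C$ values of $l$ for which one of the sums with $k=lk_1+v$ has modulus at least $\eps r/C$. Apply Lemma~\ref{L:wv} with $N=M$ and $J=r$. Since $r^dM\ge L^{1.12}$, we get $(*)$ with $q_0=k_1|\gamma|$.

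\emph{Conclusion from $(*)$.} If $|\Omega|<\eps$ everywhere, then \eqref{E:FR} with $R=1$ gives $\sigma(B)=o(1)$, and (a) holds. Assume otherwise. Choose $\kappa$ so that the quantity $\eps^{-C}$ in $(*)$ is at most $(\log L)^{1/2}$, and put
\[
q'=\lfloor(\log L)^{1/2}\rfloor!\;q_0,\qquad L'=\lceil L^{1.1}\rceil .
\]
The factorial is $L^{o(1)}$ and is divisible by every $Q$ in $(*)$. Hence $q'L'\le h$, and in particular $q'<q$. Also $L'\|q'\theta\|\le L^{-0.01}$ whenever $|\Omega(\theta)|\ge\eps$.

Let $R(\theta)=1-F_{L'}(q'\theta)$. Its frequencies lie in $[-h,h]$, and $0\le R\le1$. Where $|\Omega|\ge\eps$ we have $R\le20L^{-0.02}$, so $|\Omega R|\le\eps$ everywhere. Off $B(q',L')$ we have $R\ge3/4$. By \eqref{E:FR},
\[
\frac38\,\sigma\big(B\setminus B(q',L')\big)\le\int FR\,d\sigma\le\eps\mu(A)+L^{-1/(4D+4)}.
\]
For large $L$ this gives (b).
\end{proof}
\end{paragr}

\begin{paragr}\textbf{Power Ergodicity Theorem.}
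\begin{theorem}\label{T:pe}
A polynomial staircase transformation that satisfies \textup{(W)} is power ergodic.
\end{theorem}
\begin{proof}
Fix a column set $A$ and $\delta>0$. Induction on $q$ in Proposition~\ref{P:descent} shows that
\[
\sigma(B(q,L))\le16m(A)+\delta+\sum_{i\ge0}(1.1^i\log L)^{-\kappa}\qquad(q\ge1,\ L\ge L_0).
\]
The series tends to zero as $L\to\infty$, and $\delta$ is arbitrary. Hence
\[
\limsup_{L\to\infty}\ \sup_{q\ge1}\sigma(B(q,L))\le16m(A).
\]
Let $q_k\ge1$ be arbitrary, let $M_k\to\infty$, and put $E_k=\E_{l\in\Z_{M_k}}T^{lq_k}$. Then
\[
\langle E_k^*E_k\chi_A,\chi_A\rangle=\int F_{M_k}(q_k\theta)\,d\sigma\le\sigma\big(B(q_k,M_k^{1/2})\big)+\frac{\mu(A)}{4M_k}.
\]
By Lemma~\ref{L:orn}, $E_k^*E_k\to\Theta$ weakly. Therefore, for every $f\in L^2(\mu)$,
\[
\|E_kf-\Theta f\|_2^2=\langle E_k^*E_kf,f\rangle-\|\Theta f\|_2^2\to0 .\qedhere
\]
\end{proof}
\end{paragr}

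\section{Mixing Theorem}\label{S:main}

\begin{paragr}\textbf{From Power Ergodicity to Mixing.}
\begin{theorem}\label{T:pemix}
A power ergodic polynomial staircase transformation is mixing, and its spacer sequence is ergodic.
\end{theorem}
\begin{proof}
If $g_n$ is a constant $q$, then \eqref{E:rec} gives $c(lq)\ge(1-|l|/r_n)\mu(A)$. For $A$ a level of $\Col_1$, power ergodicity allows this for only finitely many $n$. So $d\ge1$ for large $n$, and the spacer sequence is ergodic by Lemma~\ref{L:pe}.

Fix a column set $A$, and let $O_n(t)=c_{n+1}(t)-c_n(t)$. This is the part of \eqref{E:rec} with $i\ne j$. For $h_n\le t<h_{n+1}$ we have $c_n(t)=0$, so by \eqref{E:top},
\[
c(t)\le O_n(t)+O_{n+1}(t)+\mu(A)/r_{n+1}.
\]
By Lemmas~\ref{L:pe} and~\ref{L:orn}, it is therefore enough to prove that
\begin{equation}\label{E:O}
\limsup_{n\to\infty}\ \sup_tO_n(t)\le110\,m(A).
\end{equation}

Fix an integer $Q\ge2$ and put $M=Q^2$. By Lemma~\ref{L:pe} there is $\beta(Q)$, tending to zero as $Q\to\infty$, such that
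\begin{equation}\label{E:beta}
\E_{l\in\Z_Q}c(P(l))\le m(A)+\beta(Q)
\end{equation}
for all nonconstant integer-valued polynomials $P$ of degree at most $D+1$.

Call $j\in\Z_{r-1}$ \emph{tame} if it is at distance at least $K$ from every complex root of $g$. Choose $K=K(M,D)$ so large that, for tame $j$ and $|y|\le M$, we have $|g(j+y)/g(j)-1|\le1/M$. This is possible because the ratio is $\prod_z(1+y/(j-z))$, a product over the roots $z$. Then
\begin{equation}\label{E:tame}
|a(j+y)-a(j)-yg(j)|\le g(j)\qquad(j\text{ tame},\ y\in\Z,\ |y|\le M).
\end{equation}

Put $u(i,j)=t+a(j)-a(i)$. Only pairs with $|u(i,j)|<h$ contribute to $O_n(t)$, and each row and each column contains at most two of them. At most $D(2K+1)+1$ indices are not tame, so the pairs involving one contribute $o(1)$ as $n\to\infty$, uniformly in $t$. Divide the remaining pairs with $i\ne j$ into at most $2r/M+1$ \emph{blocks}, according to the value of $\lfloor(i+j)/M\rfloor$.

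Fix a point $(i,j)$ of a block, and let $(i+x,j+y)$ be any point of that block. Then
\[
\big|(a(i+x)-a(i))-(a(j+y)-a(j))\big|<2h .
\]
The gaps are at least $h$, so $xy\ge0$, and therefore $|x|+|y|<M$. Suppose $g(i)\ge g(j)$; the other case is symmetric. With $\alpha=g(j)/g(i)$, \eqref{E:tame} gives $|x-\alpha y|\le4$.

By Dirichlet's theorem there are integers $v_1\ge0$ and $1\le v_2\le Q$ with $|v_1-\alpha v_2|\le1/Q$. Let
\[
\mathcal Z=\{(x,y)\in\Z^2:|y|\le2M,\ |x-\alpha y|\le5\},
\]
so that $\#\mathcal Z\le55M$. To each $z\in\mathcal Z$ attach the segment
\[
\{(i,j)+z+l(v_1,v_2):l\in\Z_Q\}.
\]
Every point of the block lies on $Q$ of these segments.

Along a segment that meets the block, $u$ is a nonconstant polynomial in $l$. Indeed, if $v_1\ne v_2$, its coefficient of $l^{d+1}$ is a nonzero multiple of $v_2^{d+1}-v_1^{d+1}$. If $v_1=v_2$, the two coordinates differ by a fixed $k\ne0$, and $u$ has degree $d\ge1$.

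Since $0\le c_n\le c$, \eqref{E:beta} bounds the sum of $c_n(u)$ over the block by $55M(m(A)+\beta(Q))$. Summing over the blocks,
\[
O_n(t)\le\frac1r\Big(\frac{2r}M+1\Big)\,55M\big(m(A)+\beta(Q)\big)+o(1).
\]
Let $n\to\infty$ and then $Q\to\infty$ to obtain \eqref{E:O}.
\end{proof}
\end{paragr}

\begin{paragr}\textbf{Mixing Polynomial Staircase Transformations.}
\begin{theorem}\label{T:main}
For a polynomial staircase transformation $T$ on a space of finite or infinite measure, the following are equivalent:
\begin{enumerate}
\item[(i)] $T$ is mixing;
\item[(ii)] the spacer sequence $\{s_{n,j}\}$ is ergodic with respect to $T$;
\item[(iii)] $\{h_n+s_{n,0}\}$ is a mixing sequence for $T$;
\item[(iv)] $T$ is power ergodic.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (i) implies (iii). Each of (ii) and (iii) implies (W) by Lemma~\ref{L:W}, and hence implies (iv) by Theorem~\ref{T:pe}. Theorem~\ref{T:pemix} shows that (iv) implies (i) and (ii).
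\end{proof}
\end{paragr}

\section{Specific Transformations}

\begin{paragr}\textbf{Staircase Transformations.}
With $z_n=0$, the following corollary is the conjecture of \cite{Ry11}, and it includes the case $r_n=h_n$. With general $z_n$ it removes the restricted growth condition from \cite[Theorem 0.2]{DR11}.

\begin{corollary}\label{C:stair}
Let $r_n\to\infty$ and $z_n\ge0$ be arbitrary. A rank-one transformation with $s_{n,j}=z_n+j$ for $j<r_n-1$ is mixing.
\end{corollary}
\begin{proof}
Rank-one transformations are ergodic, so the mean ergodic theorem gives Theorem~\ref{T:main}(ii).
\end{proof}
\end{paragr}

\begin{paragr}\textbf{Bounded Lead Coefficients.}
\begin{corollary}\label{C:bounded}
Let $T$ be a polynomial staircase transformation. Suppose there is $K$ such that, for each large $n$, some $i\ge1$ has $0<|\gamma_{n,i}|\le K$. This holds, for instance, if the $p_n$ are nonconstant with bounded lead coefficients. If $\mu(X)=\infty$, then $T$ is mixing. If $\mu(X)<\infty$, the following are equivalent:
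\begin{enumerate}
\item[(i)] $T$ is mixing;
\item[(ii)] $T$ is totally ergodic;
\item[(iii)] there is no prime that divides $h_n+s_{n,j}$ for all large $n$ and all $j<r_n-1$.
\end{enumerate}
\end{corollary}
\begin{proof}
Suppose that $\mu(X)=\infty$ or that $T$ is totally ergodic, and let $\Theta f=0$. The spectral measure of $f$ has no atoms at rational points. (In infinite measure, an ergodic transformation has no $L^2$ eigenfunctions.) By Lemma~\ref{L:weyl}, $|\E_{j\in\Z_{r_n}}e(p_n(j)\theta)|<\eps$ unless $\theta$ is within $\eps^{-C}/r_n$ of a rational with denominator at most $K\eps^{-C}$. So the spacer sequence is ergodic, and $T$ is mixing by Theorem~\ref{T:main}. In finite measure, mixing implies total ergodicity.

It remains to compare (ii) and (iii). If a prime $\ell$ divides all late gaps, then the level number modulo $\ell$ is the same in all late columns, and it defines an eigenfunction with eigenvalue $e(1/\ell)$. Conversely, if $T$ is not totally ergodic, then $e(1/\ell)$ is an eigenvalue for some prime $\ell$. By Lemma~\ref{L:eigen}, the proportion of gaps $g_n(j)$ not divisible by $\ell$ tends to zero. The polynomial $g_n$ has period $\ell D!$ modulo $\ell$, so for large $n$ there are no such gaps.
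\end{proof}
\end{paragr}

\begin{paragr}\textbf{Unbounded Lead Coefficients.}
The bound $K$ in Corollary~\ref{C:bounded} cannot be replaced by any function tending to infinity.

\begin{theorem}\label{T:example}
Let $\omega(n)\to\infty$. There is a finite measure-preserving rank-one transformation with $s_{n,j}=z_n+\gamma_nj$ that is weakly mixing but not mixing, such that $1\le\gamma_n\le\omega(n)$ for all large $n$, and each prime divides only finitely many $\gamma_n$. For $\omega(n)=\sqrt n$ one may take $r_n=n+2$.
\end{theorem}
\begin{proof}
We use a nondecreasing cut sequence with $\sum r_n2^{-n}<\infty$, and stages $2\le u_0<v_0<u_1<v_1<\cdots$. Put $q_{-1}=0$, and let $q_i$ be the least integer with $q_i\ge h_{u_i}$ and $q_i\equiv1\pmod{i!}$. For $u_i\le n<v_i$, let $H_n$ be the least multiple of $q_i$ with $H_n\ge h_n$, and take
\[
g_n(j)=H_n+q_{i-1}j\qquad(j\in\Z_{r_n}).
\]
At all other stages take $s_{n,j}=j$. Define
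\begin{gather*}
N_i=\prod_{u_i\le n<v_i}r_n,\qquad Y_i=\sum_{u_i\le n<v_i}r_n^2,\\
\delta_i=\frac{i!+q_{i-1}Y_i}{h_{u_i}}+\frac4{r_{u_i}}+\frac{Y_{i+1}+1}{N_i}.
\end{gather*}
We show that $\sum\delta_i\le1/4$ suffices, and then arrange this.

\emph{Finite measure and weak mixing.} Put $\rho_i=h_{v_i}/(N_ih_{u_i})=\mu(\Col_{v_i})/\mu(\Col_{u_i})$. We have $H_{u_i}-h_{u_i}\le i!$, and $H_n-h_n\le q_i\le2h_{u_i}$ for $u_i<n<v_i$. So $\log\rho_i$ is at most the sum $\delta_i'$ of the first two terms of $\delta_i$, and $\rho_i\le1+2\delta_i'$. The other stages add a finite amount of measure because $h_n\ge2^n$. Hence $\mu(X)<\infty$. Infinitely many stages have $s_{n,j}=j$, and at these Lemma~\ref{L:eigen} forces every eigenvalue to be $1$.

\emph{Failure of mixing.} Let $A$ be a level of $\Col_{u_0}$, so that $m(A)\le\mu(A)/4$. The $N_i$ copies of $\Col_{u_i}$ in $\Col_{v_i}$ begin at levels $xq_i+yq_{i-1}$, with integers $0\le x<\rho_iN_i$ and $0\le y\le Y_i$. Distinct copies have distinct $x$, since $q_{i-1}Y_i<h_{u_i}$. For $|l|\le Y_{i+1}$, the number of $x$ such that both $x$ and $x+l$ occur is therefore at least
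\[
2N_i-(\rho_iN_i+1+|l|)\ge(1-2\delta_i)N_i .
\]
Iterating \eqref{E:rec} gives
\[
\min_{|l|\le Y_{i+1}}c_{v_i}(lq_i)\ge(1-2\delta_i)\min_{|y|\le Y_i}c_{u_i}(yq_{i-1}).
\]
For $i=0$ the minimum on the right is $\mu(A)$, and for $i\ge1$ we have $c_{u_i}\ge c_{v_{i-1}}$. By induction, $c(q_i)\ge(1-2\sum_k\delta_k)\mu(A)\ge\mu(A)/2$ for all $i$. So $T$ is not mixing.

\emph{Choice of parameters.} For general $\omega$, take $v_i=u_i+4$ and $r_n=2^{i+10}$ for $u_i\le n<u_{i+1}$, with $r_n=2^{10}$ for $n<u_0$. The last two terms of $\delta_i$ add up to at most $2^{-i-7}$. Once $q_{i-1}$ is known, choose $u_i$ so large that the first term is at most $2^{-i-4}$ and $\omega(n)\ge q_{i-1}$ for $n\ge u_i$.

For $r_n=n+2$, take $u_0$ large, $v_i=20u_i$ and $u_{i+1}=q_i^2$. Then the slopes are at most $\sqrt n$. Inductively $h_{n+1}\le r_n^3h_n$, so $q_i\le2u_i^{3u_i}$. Hence $Y_{i+1}\le(21q_i^2)^3\le Cu_i^{18u_i}$, while $N_i\ge u_i^{19u_i}$. Also $i!\le u_i$, $q_{i-1}Y_i\le Cu_i^4$ and $h_{u_i}\ge2^{u_i}$. So $\delta_i\le C/u_i$. Since $u_{i+1}\ge4^{u_i}$, the sum is at most $1/4$ when $u_0$ is large.
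\end{proof}

\begin{remark}
The preprint \cite{CS06} states its Theorem 10 for lead coefficients that are $O(n)$, under a non-divisibility condition on $p_n(j+1)-p_n(j)$. The example with $r_n=n+2$ meets these hypotheses, so that statement needs a stronger restriction. Its proof appeals at one step to uniformly bounded coefficients, and Corollary~\ref{C:bounded} establishes the conclusion when the lead coefficients are bounded. This remark concerns the preprint; we make no claim about the hypotheses in \cite{CS10}.
\end{remark}
\end{paragr}

\begin{paragr}\textbf{A Note on General Spacers.}\label{SS:note}
Theorem~\ref{T:main} fails already for two interleaved linear sequences. Let $r_n$ be even, and put $s_{n,2j}=j$ and $s_{n,2j+1}=r_n-j$. The spacer sequence is ergodic by the mean ergodic theorem. But \eqref{E:rec} gives $c(2h_n+r_n)\ge(\frac12-\frac1{r_n})\mu(A)$ for every column set $A$, so the transformation is not mixing. Any $r_n$ numbers are the values of a polynomial of degree less than $r_n$, so this example also shows that the bound on the degree cannot be dropped.
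\end{paragr}

\end{document}
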